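\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\wt}{\operatorname{wt}}

\title{Short Proofs of Slow Mixing for the Six-Vertex Model\\ in the Ordered Phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The six-vertex model is a weighted distribution on Eulerian orientations of the square grid. Fahrbach and Randall proved that at every point of its \emph{ferroelectric phase}, some boundary condition makes Glauber dynamics mix slowly. We give a short proof of this theorem, and improve the lower bound on the $n\times n$ grid from $e^{\Omega(\sqrt n)}$ to $e^{\Omega(n)}$. The proof runs a constant number of correlated random walks across the grid and lets their exit points determine the boundary condition. The walks are never conditioned, so the only probabilistic estimate needed is Azuma's inequality. We also give a short proof of the companion theorem for the \emph{antiferroelectric phase}, in which a parity argument replaces the topological classification of configurations.
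\end{abstract}

\section{Introduction}

The \emph{six-vertex model} goes back to Pauling's work on ice~\cite{Pau35}. A configuration orients the edges of the $n\times n$ grid $\Lambda_n$ so that two edges enter and two edges leave each vertex. Call an edge \emph{occupied} if it points north or east. The occupied edges form north-east lattice paths, and each vertex is of one of four kinds:
\begin{center}
\begin{tabular}{l|cccc}
vertex & \emph{empty} & \emph{cross} & \emph{straight} & \emph{corner}\\ \hline
occupied edges & none & all four & two collinear & two perpendicular\\
weight & $a$ & $a$ & $b$ & $c$
\end{tabular}
\end{center}
Here $a,b,c>0$, and the Gibbs distribution $\pi$ gives a configuration probability proportional to the product of its vertex weights. The model has two ordered phases. It is \emph{ferroelectric} when $a>b+c$ or $b>a+c$, and \emph{antiferroelectric} when $c>a+b$.

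\emph{Glauber dynamics} samples from $\pi$ by repeatedly choosing a random cell of the grid and, if the edges of that cell are oriented consistently around it, reversing them with the Metropolis probability. This paper gives elementary proofs that the chain can take exponential time to converge in the ordered phases.

\subsection{Related Works}

For $a=b=c$ the chain mixes in polynomial time, with fixed boundary conditions~\cite{LRS01,RT00} and with free ones~\cite{GMP04}. Liu~\cite{Liu18} proved slow mixing with free boundary conditions when $c\ge 2.639\max(a,b)$, using the fault lines of Randall~\cite{Ran06}. Liu also showed that a different chain, the directed-loop algorithm, is slow throughout the ferroelectric phase.

The closest work is that of Fahrbach and Randall~\cite{FR19}, who proved the two theorems below, the first with the bound $e^{\Omega(\sqrt n)}$. We know of no later proof of either. In the ferroelectric phase they place about $2n^{1/8}$ well-separated paths in the grid and show that the paths rarely meet, although they would gain weight by bundling together. They treat each path as a correlated random walk conditioned on its endpoint. To control it they use the exact distribution of the walk~\cite{HF98}, the asymptotics of its return probability~\cite{Gil55}, a unimodality lemma, and a lengthy asymptotic optimization. A similar entropic barrier was analyzed earlier by Lacoin and Teixeira~\cite{LT15}, for a single path held away from an attractive wall.

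\subsection{Main Results}

Write $\tau$ for the mixing time. Our main result is a new proof of the following theorem.

\begin{theorem}[Ferroelectric Phase]\label{thm:fe}
Suppose $a>b+c$ or $b>a+c$. There is a constant $\kappa>0$ such that, for every sufficiently large $n$, Glauber dynamics on $\Lambda_n$ has $\tau\ge e^{\kappa n}$ under some boundary condition.
\end{theorem}

\noindent
We also reprove the second theorem of~\cite{FR19}, on the same set of weights. The two proofs are independent.

\begin{theorem}[Antiferroelectric Phase]\label{thm:afe}
Suppose $ac+bc+3ab<c^2$. There is a constant $\kappa>0$ such that, for every sufficiently large $n$, Glauber dynamics on $\Lambda_n$ with free boundary conditions has $\tau\ge e^{\kappa n}$.
\end{theorem}

\subsection{Techniques}

For Theorem~\ref{thm:fe} we keep two ideas from~\cite{FR19}: the comparison of separated and bundled paths, and the link with correlated random walks. We make two changes. First, \emph{we choose the boundary condition last}. Once the weights are scaled so that $b+c=1$, the weight of a family of disjoint paths is exactly the probability that independent, unconditioned walks trace it. The bottleneck, summed over all boundary conditions, is then bounded by Azuma's inequality, and averaging yields one boundary condition that works. No probability of hitting a given endpoint is ever estimated. Second, \emph{a constant number of paths suffices}. A bundle of $k$ paths has weight $(a^{k-1}c)^2$ per row, which is large for a suitable constant $k$ because $a>1$. The paths can therefore start at linear distance from each other, and this gives the stronger bound.

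For Theorem~\ref{thm:afe}, the edge coloring, the fault graph and the Peierls map are Liu's~\cite{Liu18}, and counting fault lines by weighted non-backtracking walks is due to~\cite{FR19}. What changes is the cut. We give each configuration without long fault lines a sign that can be read from either the left or the right side of the grid, so no local move can alter it. This replaces monochromatic crosses, almost fault lines, and Liu's partition lemma. A one-step inequality replaces the closed-form generating function of~\cite{FR19}, at the price of a smaller constant $\kappa$.

\section{Preliminaries}

The vertices of $\Lambda_n$ are $\{0,\dots,n-1\}^2$. Its edges are the edges of $\Z^2$ with at least one such endpoint, and the $4n$ edges with exactly one are \emph{boundary edges}. The \emph{cells} are the $(n+1)^2$ unit squares that touch a vertex. A cell is \emph{inner} if all four of its sides are edges of $\Lambda_n$. A \emph{boundary condition} fixes the orientations of the boundary edges, and then only inner cells are updated. With \emph{free} boundary conditions nothing is fixed and any cell may be updated.

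For a finite Markov chain with transition matrix $P$ and stationary distribution $\pi$, the \emph{mixing time} $\tau$ is the least $t$ such that $P^t(z,\cdot)$ is within total variation distance $1/4$ of $\pi$ for every state $z$. The \emph{conductance} of a set $S$ is
\[
\Phi(S)=\frac{1}{\pi(S)}\sum_{z\in S,\ z'\notin S}\pi(z)P(z,z').
\]
We use two textbook facts and nothing else.

\begin{theorem}[{\cite[Chapter 7]{LP17}}]\label{thm:cond}
If $0<\pi(S)\le 1/2$, then $\tau\ge 1/(4\Phi(S))$.
\end{theorem}

\begin{theorem}[Azuma's inequality~\cite{Azu67}]\label{thm:azuma}
If $(M_t)$ is a martingale with $M_0=0$ and $|M_t-M_{t-1}|\le 2$ for all $t$, then $\Pr(|M_t|\ge u)\le 2e^{-u^2/(8t)}$ for all $t\ge1$ and $u>0$.
\end{theorem}

\section{Slow Mixing in the Ferroelectric Phase}\label{sec:fe}

Rotating the grid by a right angle exchanges $a$ and $b$, and scaling all three weights leaves $\pi$ unchanged. We may therefore assume
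\[
b+c=1<a.
\]

Configurations are exactly the unions of edge-disjoint north-east paths that start and end with boundary edges. Let $V$ be the total number of visits that the paths make to vertices, so that a cross is visited twice. Each step raises $x+y$ by one, so $V$ is determined by where the paths enter and exit, that is, by the boundary condition. The number of empty vertices is $n^2-V+\#\text{crosses}$. Hence, under any fixed boundary condition, $\pi(z)$ is proportional to
\begin{equation}\label{eq:w}
w(z)=a^{2\,\#\text{crosses}}\;b^{\#\text{straights}}\;c^{\#\text{corners}}.
\end{equation}
In other words, each visit contributes one factor $a$, $b$ or $c$. For a set $A$ of configurations we write $w(A)=\sum_{z\in A}w(z)$.

\subsection{Constructing the Cut}

Fix a positive integer $k$ with
\begin{equation}\label{eq:k}
a^{k-1}bc^2\ge 2,
\end{equation}
and let $d=\lfloor n/(4k(k+1))\rfloor$. We take $n$ large enough that $cd\ge 12$.

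Consider families of $k$ north-east paths in which path $i$ enters through the boundary edge below $(id,0)$ and continues until it leaves the grid. The \emph{deviation} of path $i$ is the maximum of $|x-y-id|$ over the vertices $(x,y)$ of $\Lambda_n$ that it visits. Define
\begin{align*}
S&=\{\text{families in which every path has deviation less than } d/2\},\\
B&=\{\text{families in $S$ in which some path has deviation at least } d/3\}.
\end{align*}
The paths of a family in $S$ are vertex-disjoint, so we may identify the family with a configuration. They stay in the region $x>y$, so they exit on the right side (Figure~\ref{fig:paths}a). The exit rows are not prescribed. For a boundary condition $\xi$, let $S_\xi$ and $B_\xi$ be the sets of members of $S$ and $B$ that agree with $\xi$. Our cut will be one of the sets $S_\xi$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.18]
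\draw[gray!30,step=1] (0,0) grid (23,23);
\draw[thick,red] (3,-1)--(3,0) \foreach \s in {1,...,10}{--++(0,1)--++(2,0)--++(0,1)} --(24,20);
\draw[thick,blue] (6,-1)--(6,0) \foreach \s in {1,...,8}{--++(0,1)--++(2,0)--++(0,1)} --++(0,1)--(24,17);
\draw[thick,black] (9,-1)--(9,0) \foreach \s in {1,...,7}{--++(0,1)--++(2,0)--++(0,1)} --(24,14);
\node at (11.5,-3.5) {(a)};
\begin{scope}[shift={(34,0)}]
\draw[gray!30,step=1] (0,0) grid (23,23);
\draw[thick,red] (3,-1)--(3,2) \foreach \s in {1,...,18}{--++(0,1)--++(1,0)} --(24,20);
\draw[thick,blue] (6,-1)--(6,4) \foreach \s in {1,...,13}{--++(0,1)--++(1,0)} --(24,17);
\draw[thick,black] (9,-1)--(9,6) \foreach \s in {1,...,8}{--++(0,1)--++(1,0)} --(24,14);
\node at (11.5,-3.5) {(b)};
\end{scope}
\end{tikzpicture}
\caption{Schematic pictures with $k=3$ of (a) a family in $S$ and (b) the bundle with the same boundary condition.}
\label{fig:paths}
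\end{figure}

\subsection{Choosing the Boundary Condition with Random Walks}

Let $\varepsilon=4kn\,e^{-c^2d^2/(144n)}$. Since $k$ is constant and $d$ is linear in $n$, we have $\varepsilon=e^{-\Omega(n)}$. In particular, we may assume $\varepsilon\le 1/2$.

\begin{lemma}\label{lem:choose}
There is a boundary condition $\xi$ with $0<w(S_\xi)\le 1$ and $w(B_\xi)\le 2\varepsilon\, w(S_\xi)$.
\end{lemma}

\begin{proof}
Generate the $k$ paths independently, letting each go straight with probability $b$ and turn with probability $c$ at every vertex. A family $z\in S$ has no crosses, so by~\eqref{eq:w} it is generated with probability exactly $w(z)$. In particular, $w(S)\le 1$.

Follow path $i$, continuing it beyond the grid by the same rule. Let $X_t=1$ if step $t$ goes east and $X_t=-1$ if it goes north, with $X_0=-1$ for the entering edge. After $t$ steps, $x-y-id$ equals $D_t=X_1+\dots+X_t$. Since $\E[X_t\mid X_0,\dots,X_{t-1}]=(b-c)X_{t-1}$ and $1-(b-c)=2c$, the process
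\[
M_t=\sum_{j=1}^t\bigl(X_j-(b-c)X_{j-1}\bigr)=2cD_t+(b-c)(X_t-X_0)
\]
is a martingale with increments bounded by $2$. (Martingales are a standard tool for such walks; see, e.g.,~\cite{Poz25}.) If $|D_t|\ge d/3$, then $|M_t|\ge 2cd/3-2\ge cd/3$. For $t\le 2n$, Theorem~\ref{thm:azuma} bounds the probability of this by $2e^{-c^2d^2/(144n)}$.

Every path leaves the grid within $2n$ steps. By a union bound over $i$ and $t$, the probability that some path has deviation at least $d/3$ is at most $\varepsilon$. Therefore $w(B)\le\varepsilon$ and $w(S)\ge 1-\varepsilon\ge 1/2$, which gives
\[
\sum_\xi w(B_\xi)\le 2\varepsilon\sum_\xi w(S_\xi),
\]
where the sums run over those $\xi$ for which $S_\xi$ is nonempty. At least one of them satisfies $w(B_\xi)\le 2\varepsilon\,w(S_\xi)$.
\end{proof}

\subsection{Bounding the Conductance and Mixing Time}

To see that $S_\xi$ holds at most half of the stationary mass, it suffices to exhibit one heavy configuration.

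\begin{lemma}\label{lem:bundle}
If $S_\xi$ is nonempty, then some configuration $z$ with boundary condition $\xi$ has $w(z)\ge 2^n$.
\end{lemma}

\begin{proof}
Put $m=(k+1)d$, so that $4km\le n$. The exit rows $y_i$ prescribed by $\xi$ satisfy $|n-1-y_i-id|<d/2$. Hence $y_1>\dots>y_k\ge n-m$ and $y_i+i\le n-1$.

Route path $i$ in three pieces (Figure~\ref{fig:paths}b). It goes north along column $id$ until it meets the line $x-y=i$, in row $id-i<m$. It then alternates north and east steps until it reaches row $y_i$. Finally, it goes east to its exit.

These paths are edge-disjoint. Indeed, let $i<j$. Path $j$ lies to the right of column $id$ and below row $y_i$, so it avoids the first and last pieces of path $i$. It also avoids the edges of the middle piece, whose midpoints have $x-y=i-\frac12$, because its own edges have midpoints with $x-y\ge j-\frac12$. So the paths form a configuration $z$ with boundary condition $\xi$.

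In each row $y$ with $m\le y<n-m$, path $i$ visits exactly $(y+i-1,y)$ and $(y+i,y)$, and turns at both. Such a row has $k-1$ crosses and two corners, and so contributes $(a^{k-1}c)^2$ to $w(z)$. Each path makes at most $2n$ visits in all, hence at most $4m$ in the remaining rows. Each of these contributes a factor of at least $bc$. By~\eqref{eq:k}, which also gives $a^{k-1}c\ge1$,
\[
w(z)\ge (a^{k-1}c)^{2(n-2m)}(bc)^{4km}\ge (a^{k-1}c)^n(bc)^n\ge 2^n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fe}]
Impose the boundary condition $\xi$ of Lemma~\ref{lem:choose}. By Lemma~\ref{lem:bundle}, $0<\pi(S_\xi)\le 2^{-n}\le 1/2$.

An inner cell can be reversed only if its occupied edges are exactly its bottom and right sides, or exactly its left and top sides, and the move exchanges these two patterns. In a configuration of $S_\xi$ the paths are vertex-disjoint, so the two edges are consecutive on one path. The move thus replaces one vertex of that path by the opposite vertex of the cell, changing the deviation by at most $2$. Since $d/3+2\le d/2$, the chain can leave $S_\xi$ only from $B_\xi$. It follows that
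\[
\Phi(S_\xi)\le \frac{w(B_\xi)}{w(S_\xi)}\le 2\varepsilon,
\]
and Theorem~\ref{thm:cond} gives $\tau\ge 1/(8\varepsilon)=e^{\Omega(n)}$.
\end{proof}

\begin{remark}
A slow boundary condition can be found by running the $k$ walks once and recording their exits. The sets $S_\xi$ with $w(B_\xi)>\sqrt\varepsilon\,w(S_\xi)$ have total weight at most $\sqrt\varepsilon$. So, with probability at least $1-\varepsilon-\sqrt\varepsilon$, the resulting boundary condition has $\tau\ge 1/(4\sqrt\varepsilon)$.
\end{remark}

\section{Slow Mixing in the Antiferroelectric Phase}\label{sec:afe}

In this section the boundary conditions are free. Put $\alpha=a/c$ and $\beta=b/c$. The hypothesis of Theorem~\ref{thm:afe} says that
\[
s:=\alpha+\beta+3\alpha\beta<1.
\]
Let $\rho=(1+s)/2<1$.

\subsection{Fault Graphs and a Peierls Bound}

Fix one of the two configurations in which every vertex is a corner. At each of its vertices the horizontal edges both point in and the vertical edges both point out, or vice versa. Given any configuration $z$, color an edge $e$ by $\sigma(e)=1$ if its orientation agrees with the fixed configuration, and by $\sigma(e)=-1$ otherwise.

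The six vertex types correspond to the following colorings. At a vertex of weight $c$, all four edges have the same color. At a vertex of weight $a$, the north and west edges have one color and the other two edges have the other. At a vertex of weight $b$, the same holds with the north and east edges. In the last two cases, separate the two colors by a \emph{diagonal} through the vertex, joining the centers of two opposite cells. Give it weight $\alpha$ or $\beta$, respectively, so that the weight depends only on the slope.

These diagonals form the \emph{fault graph} $L_z$, whose nodes are the cells. Writing $\wt$ for the product of diagonal weights, we have $\pi(z)\propto\wt(L_z)$. Call a set of diagonals \emph{admissible} if it has at most one diagonal through each vertex and has even degree at every inner cell.

\begin{lemma}\label{lem:faults}
Every fault graph is admissible, and every admissible set is the fault graph of exactly two configurations, which are reversals of each other.
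\end{lemma}

\begin{proof}
Form the connected plane graph whose nodes are the edges of $\Lambda_n$, with two of them linked if they are perpendicular and share a vertex. Its bounded faces correspond to the vertices and the inner cells of $\Lambda_n$. A set of diagonals, at most one per vertex, prescribes a change of color on exactly the links that it crosses. Such a prescription is realized by a coloring if and only if the number of changes around each bounded face is even, and then it is realized by exactly two opposite colorings. Around a vertex this number is $0$ or $2$. Around an inner cell it is the degree of the cell.
\end{proof}

Let $F$ be the set of configurations $z$ for which $L_z$ contains a trail (a walk with no repeated diagonal) of length at least $n/4$.

\begin{lemma}\label{lem:peierls}
We have $\pi(F)\le 2(n+1)^2\rho^{n/4}/(1-\rho)$.
\end{lemma}

\begin{proof}
For $z\in F$, take a longest trail $\gamma$ in $L_z$. Either $\gamma$ is closed, or both of its ends have odd degree in $L_z$ and so are not inner cells. In both cases $\gamma$ is admissible. For a fixed admissible $\gamma$, deleting $\gamma$ maps the admissible sets that contain it injectively to admissible sets, and divides the weight by $\wt(\gamma)$. By Lemma~\ref{lem:faults}, the probability that $\gamma\subseteq L_z$ is at most $\wt(\gamma)$. Hence $\pi(F)$ is at most the total weight of the non-backtracking diagonal walks of length at least $n/4$ that start at one of the $(n+1)^2$ cells.

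Fix the starting cell and allow the walks to leave the grid. Let $G_\ell$ be the total weight of the walks of length $\ell$, where a walk gets an extra factor $1+\beta$ if its last step is of type $\alpha$, and $1+\alpha$ if it is of type $\beta$. A walk can be extended by one step of the same type as its last, or by either of two steps of the other type. We have
\[
\alpha(1+\beta)+2\beta(1+\alpha)=s+\beta\le\rho(1+\beta),
\]
because the two sides of the inequality differ by $(1-s)(1-\beta)/2$. The same holds with $\alpha$ and $\beta$ exchanged, so $G_{\ell+1}\le\rho\, G_\ell$. Also $G_1=2(\alpha+\beta+2\alpha\beta)\le2\rho$. Thus $G_\ell\le 2\rho^\ell$, and summing over $\ell\ge n/4$ and the starting cell proves the lemma.
\end{proof}

\subsection{Bounding the Mixing Time with a Parity Argument}

\begin{lemma}\label{lem:sign}
For $n\ge4$, each $z\notin F$ can be given a sign $\sgn(z)=\pm1$ so that reversing all edges changes the sign, while a Glauber move between two configurations outside $F$ preserves it.
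\end{lemma}

\begin{proof}
Number the rows and columns of cells from $0$ to $n$. For $z\notin F$, two cells in the same component of $L_z$ are fewer than $n/4$ rows and fewer than $n/4$ columns apart. Let $H$ be the line $y=\lfloor n/2\rfloor$, and let $e_{\rm L}$ and $e_{\rm R}$ be its left and right boundary edges. Let $N_{\rm L}$ be the number of diagonals that cross $H$ and lie in components of $L_z$ meeting column $0$. Define $N_{\rm R}$ likewise for column $n$.

A component that crosses $H$ cannot meet row $0$ or row $n$, and cannot meet both column $0$ and column $n$. If it meets neither of these columns, then it consists of inner cells, so all its degrees are even and it crosses $H$ an even number of times. The total number of diagonals crossing $H$ therefore has the parity of $N_{\rm L}+N_{\rm R}$. Along $H$, the color changes exactly at these diagonals. We may thus define
\begin{equation}\label{eq:sign}
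\sgn(z)=\sigma(e_{\rm L})(-1)^{N_{\rm L}}=\sigma(e_{\rm R})(-1)^{N_{\rm R}}.
\end{equation}

Reversing all edges preserves $L_z$ and negates $\sigma$, so it changes the sign. Now consider a move at a cell in column $i\ge n/2$. It alters only diagonals whose ends lie in columns numbered at least $i-1\ge n/4$. So it changes neither $\sigma(e_{\rm L})$ nor the components meeting column $0$, and the first formula in~\eqref{eq:sign} shows that the sign is preserved. For $i<n/2$, use the second formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:afe}]
Let $A=\{z\notin F:\sgn(z)=1\}$. Reversing all edges preserves both $\pi$ and $F$, so Lemma~\ref{lem:sign} gives $\pi(A)=(1-\pi(F))/2\le1/2$. By the same lemma, every move out of $A$ lands in $F$. By stationarity, the total probability flow into $F$ is at most $\pi(F)$. Hence
\[
\Phi(A)\le\frac{2\pi(F)}{1-\pi(F)}=e^{-\Omega(n)}
\]
by Lemma~\ref{lem:peierls}, and Theorem~\ref{thm:cond} completes the proof.
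\end{proof}

\section{Conclusion}

Both slow mixing theorems of~\cite{FR19} follow from short arguments that use no exact formulas or asymptotic analysis. The ferroelectric proof needs $a>b+c$ only to choose $k$ in~\eqref{eq:k}, and it gives a bound exponential in the side length throughout the phase. In the antiferroelectric proof, the hypothesis on the weights enters only through Lemma~\ref{lem:peierls}. We have not enlarged that region. By Lemma~\ref{lem:sign}, extending Theorem~\ref{thm:afe} to all $c>a+b$ would require only an exponential bound on $\pi(F)$ for those weights.

\end{document}
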